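\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,natbib}
\numberwithin{equation}{section}
\newcommand{\indep}{\perp \!\!\! \perp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Tests based on cumulative incidence function regression in clinical trials: necessary and sufficient conditions for robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Treatment effects in trials with competing risks are commonly tested by Fine-Gray or direct binomial regression. The resulting Wald tests are known to withstand misspecification of the regression model when the censoring model is correct. We drop this requirement, allow for covariate adjustment and unmeasured determinants of censoring, and obtain necessary and sufficient conditions for validity. Direct binomial regression is robust exactly when the working censoring model reproduces the ratio of the censoring survivor functions in the two arms. The Fine-Gray method needs two further conditions, one of which a simple modification removes. When the conditions fail, the type I error tends to one on an open dense set of null processes. We also treat one-sided hypotheses and give sharp bounds on the error of model-based variances. Finally, among consistent tests that use no covariates, none is robust for more censoring mechanisms than those based on arm-specific Kaplan-Meier weights. No consistent test is robust for all mechanisms, even if every covariate is measured.
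\end{abstract}

\section{Introduction}
Patients in cancer and cardiovascular trials may die before experiencing the non-fatal event that the treatment is meant to prevent. The arms are then often compared through the cumulative incidence function (CIF) for that event, using the test of \citet{Gray}, the Fine-Gray (FG) method \citep{FG} or direct binomial (DB) regression \citep{SZG}. Both regression methods rely on a model for the CIF and, through inverse probability weights, on a model for censoring. Neither model can be expected to hold exactly.

\citet[Theorem 2]{BCL} addressed misspecification of the first model. They considered a trial with equal allocation, a complementary log-log model with treatment as its only covariate, and a correctly specified censoring model. They showed that the FG and DB Wald tests with robust variances are asymptotically valid when the two CIFs agree. In practice, however, frail patients tend to withdraw early, frailty is at best partly measured, and censoring is often modeled by a single Kaplan-Meier (KM) curve.

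For the Cox model, \citet{KS} and \citet{DL} gave conditions on censoring that make covariate-adjusted tests robust; see \citet{RL} for uncensored outcomes. Closest to our work, \citet[Section 5]{CS} give sufficient conditions for an adjusted Ghosh-Lin analysis, the recurrent event analogue of the FG method. These include the case where treatment does not affect the terminal event, the censoring hazard is additive in treatment and covariates, and the working model is additive or stratified by arm. Bias from incorrect weights has been approximated to first order by \citet{Ov} and studied by simulation by \citet{SMYC}. To our knowledge, no necessary conditions for robustness of FG or DB tests are available.

Our main result, Theorem \ref{main}, gives conditions that are both necessary and sufficient. It applies to a general working censoring model, any allocation ratio, any bounded adjustment covariates and the usual links. The validity result of \citet{BCL} is the case with no covariates and a correct censoring model. The characterization shows that DB regression tolerates forms of dependent censoring that invalidate the FG test. It also shows that stratifying the censoring model by arm can turn a valid test into an invalid one. One would most like a test that needs no condition on censoring beyond conditional independence. We prove that no consistent test has this property.

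Section \ref{sec2} describes the estimators and their limits. Section \ref{sec31} contains the characterization, which Section \ref{sec32} specializes to KM weights. Sections \ref{sec33} and \ref{sec34} sharpen the other two assertions in the theorem of \citet{BCL}, on effects acting only through the competing event and on model-based variances. Section \ref{sec4} gives the results for arbitrary tests, and Section \ref{sec5} concludes. Proofs are in the Appendix.

\section{Cumulative incidence function regression under misspecification}\label{sec2}
\subsection{Notation and assumptions}
Consider $n$ independent and identically distributed individuals. The treatment indicator $X$ has $\pi_x=P(X=x)\in(0,1)$ for $x=0,1$. Baseline characteristics are denoted by $W$, which is arbitrary and may be partly or wholly unmeasured. The analysis adjusts for a vector $V$ of measured functions of $W$, which may be absent.

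An individual leaves the initial state at time $T$ for state $Z(T)\in\{1,2\}$, where $1$ is the event of interest. Follow-up ends at a random censoring time $C$ or at a fixed time $\tau$. We observe $\widetilde T=\min(T,C,\tau)$ and, if $\widetilde T=T$, the event type. Put $N_1(t)=\one(T\le t,Z(T)=1)$ and $Y^\dagger(t)=1-N_1(t^-)$.

Given $X=x$ and $W$, let $F_{kx}$ be the CIF for type $k$ events, $f_{kx}$ its density, and $S_x=1-F_{1x}-F_{2x}$. Let $G_x$ and $\lambda_{cx}$ be the survivor function and hazard of $C$. Dependence on $W$ is suppressed, so expectations of these functions are over $W$. We call such a function \emph{nonrandom} if it almost surely does not depend on $W$. Identities between functions are meant almost surely on $[0,\tau]$, and a dot denotes a time derivative.

The analyst supplies an estimate $\widehat G_i(t)$ of the censoring survivor function and, for the FG method, a stabilizing factor $\widehat\kappa_i(t)$. We call a process $\widehat\zeta$ \emph{asymptotically linear} if
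\[
\widehat\zeta(t)=\zeta^\star(t)+n^{-1}\textstyle\sum_i\iota_i(t)+o_p(n^{-1/2})
\]
uniformly on $[0,\tau]$. Here $\zeta^\star$ is Lipschitz, $\iota_i$ is a bounded mean-zero function of the $i$th observation, and $n^{-1/2}\sum_i\iota_i$ converges weakly to a tight limit. We assume the following throughout.
\begin{itemize}
\item[A1] $X\indep W$ and $(T,Z(T))\indep C\mid X,W$. The vector $V$ is bounded and has a nonsingular covariance matrix.
\item[A2] The $f_{kx}$ and $\lambda_{cx}$ are bounded, and the $f_{kx}$ and $S_x$ are bounded away from zero, uniformly in $t\le\tau$ and $W$.
\item[A3] $\log\widehat G_i(t)$ and $\log\widehat\kappa_i(t)$ are smooth functions of a bounded vector of measured baseline variables and of an asymptotically linear vector process $\widehat\zeta(t)$. Neither $\widehat\zeta$ nor $\iota_i$ involves event types. The limits $G_x^\star$ of $\widehat G$ and $\kappa_x$ of $\widehat\kappa$ equal $1$ at $t=0$, and $\kappa_x$ is nonincreasing.
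\end{itemize}
A3 does not require $G_x^\star=G_x$. It holds for KM estimation within finitely many strata and for nondegenerate Cox models, whether or not these are correct (Appendix \ref{appA}). Because event types are not used, $G_x^\star$ and $\kappa_x$ depend on the disease process only through $(S_0,S_1)$.

\subsection{Estimation methods}
Define $\widehat w_i(t)=\one\{C_i>\min(T_i,t)\}/\widehat G_i\{\min(T_i,t)\}$ and $\widetilde N_i(t)=\widehat w_i(t)N_{1i}(t)$. Put $L=(X,V')'$ and $\theta=(\beta,\gamma')'$.

\subsubsection{Fine-Gray estimation}
The FG estimator solves
\begin{equation}\label{FGeq}
\sum_i\int_0^\tau\widehat\kappa_i(t)\left\{L_i-\frac{\sum_l\widehat\kappa_l(t)\widehat w_l(t)Y_l^\dagger(t)e^{\theta'L_l}L_l}{\sum_l\widehat\kappa_l(t)\widehat w_l(t)Y_l^\dagger(t)e^{\theta'L_l}}\right\}d\widetilde N_i(t)=0 .
\end{equation}
The choice $\widehat\kappa=1$ gives the unstabilized weights of \citet{BCL}, and $\widehat\kappa=\widehat G$ gives the stabilized weights of \citet{FG} and \citet{He}. We also consider a \emph{modified} FG estimator, in which $\widehat w_l(t)Y_l^\dagger(t)$ is replaced by $1-\widetilde N_l(t^-)$.

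\subsubsection{Direct binomial regression}
Fix times $0=s_0<s_1<\dots<s_R$. Since later follow-up is not used, we take $\tau=s_R$ for this method. With $\eta_{ij}=\alpha_j+\theta'L_i$, the DB estimator is a stationary point of
\begin{equation}\label{DBeq}
\sum_i\sum_{j=1}^R\Bigl[\widetilde N_i(s_j)\log h(\eta_{ij})+\{1-\widetilde N_i(s_j)\}\log\{1-h(\eta_{ij})\}\Bigr].
\end{equation}
The inverse link $h$ is an increasing real analytic map of $\mathbb R$ onto $(0,1)$, and $\log h$ and $\log(1-h)$ have negative second derivatives. The complementary log-log, logit and probit links qualify. We write $c=h'/\{h(1-h)\}$, which is positive.

\subsection{Limiting values and large sample results}
Error in the censoring model enters through $r_x=G_x/G_x^\star$. Evaluated at $G^\star$, the weighted response and the weight have conditional means
\begin{equation}\label{muq}
\mu_x(t)=\int_0^tr_xf_{1x}\,du,\qquad q_x(t)=\E\{r_x(\min(T,t))\mid X=x,W\}=1+\int_0^tS_x\,dr_x .
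\end{equation}
The weighted risk indicator has mean $y_x=q_x-\mu_x$. For the modified FG method the same formula holds with $q_x$ replaced by $1$, and we adopt this convention below.

A process is \emph{admissible} if it satisfies A1 and A2. For the DB and modified FG methods we require in addition that $\mu_x(\tau)$ be bounded away from $1$, which is automatic if the censoring model is correct.

Put $D_x(t)=\pi_x\E(\kappa_xr_xf_{1x})$ and $A_x(t,\gamma)=\pi_x\E(\kappa_xy_xe^{\gamma'V})$. After division by $n$, the estimating functions converge to the gradients of
\begin{align}
\ell_{FG}&=\int_0^\tau\Bigl[\sum_x\pi_x\E\{\kappa_xr_xf_{1x}(\beta x+\gamma'V)\}-(D_0+D_1)\log(A_0+e^\beta A_1)\Bigr]dt,\label{lFG}\\
\ell_{DB}&=\sum_{j,x}\pi_x\E\Bigl[\mu_x(s_j)\log h(\eta_{jx})+\{1-\mu_x(s_j)\}\log\{1-h(\eta_{jx})\}\Bigr],\label{lDB}
\end{align}
where $\eta_{jx}=\alpha_j+\beta x+\gamma'V$.

\begin{lemma}\label{clt}
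For an admissible process, each of (\ref{lFG}) and (\ref{lDB}) has a negative definite Hessian and a unique maximizer, with treatment component $\beta^\star$. With probability tending to one, the estimating equations have exactly one root in any given closed ball centered at the maximizer. This root satisfies $\sqrt n(\widehat\beta-\beta^\star)\to N(0,\sigma^2)$ in distribution, with $\sigma^2>0$.
\end{lemma}

A standard error is \emph{robust} if $n\,se(\widehat\beta)^2$ is consistent for $\sigma^2$; in general it must account for the estimation of the weights. The two-sided robust Wald test of nominal size $\omega$ has limiting rejection rate $\omega$ if $\beta^\star=0$, in which case we call it \emph{valid}. If $\beta^\star\ne0$, its limiting rejection rate is $1$.

\section{Testing treatment effects when both models may be misspecified}
\subsection{Null hypotheses and a characterization of robustness}\label{sec31}
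We distinguish three null hypotheses, each implying the next:
\[
H_0^{\lambda_1\lambda_2}:\ F_{k1}=F_{k0}\ (k=1,2),\qquad H_0^W:\ F_{11}=F_{10},\qquad H_0:\ \E F_{11}=\E F_{10}.
\]
The first says that treatment affects neither intensity given $W$. The second leaves the effect on the competing event unrestricted. Without $W$, both $H_0^W$ and $H_0$ reduce to the CIF hypothesis of \citet{BCL}.

Fix the distribution of $(X,W)$, the censoring mechanism $(G_0,G_1)$, the working model, and the functions $(S_0,S_1)$ of some admissible process. This fixes $r_x$, $q_x$ and $\kappa_x$. Let $\mathcal N$ be the set of admissible processes with these features that satisfy $H_0^W$. Its members are indexed by the common density $f=f_{10}=f_{11}$, which ranges over a nonempty open convex set in the supremum norm. If $S_0=S_1$, every member satisfies $H_0^{\lambda_1\lambda_2}$. Consider the conditions
\begin{itemize}
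\item[B1] $G_1^\star/G_0^\star=G_1/G_0$, that is, $r_1=r_0$;
\item[B2] $\kappa_1/\kappa_0$ is nonrandom;
\item[B3] $\E[\kappa_0(t)\{q_1(t)-q_0(t)\}\mid V]=0$ for all $t\le\tau$.
\end{itemize}

\begin{theorem}\label{main}
The robust Wald test is valid at every process in $\mathcal N$ if and only if
\begin{enumerate}
\item B1 holds, for DB regression;
\item B1, B2 and B3 hold, for the FG method;
\item B1 and B2 hold, for the modified FG method.
\end{enumerate}
If a required condition fails, the rejection rate tends to $1$ at every process in an open dense subset of $\mathcal N$.
\end{theorem}

Condition B1 says that the working model gets the difference between the censoring hazards in the two arms right. Their common dependence on time and on $W$ may be misrepresented arbitrarily.

Condition B3 arises because the FG risk set retains individuals who have had the competing event. It follows from B1 when $S_0=S_1$, and it holds whenever the censoring model is correct. It can fail when treatment affects mortality.

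Condition B2 is trivial for unstabilized weights, but it can fail even when the censoring model is correct. Suppose that censoring follows a Cox model with nonzero coefficients for both treatment and a covariate, and that this model is fitted. With $\widehat\kappa=\widehat G$, the ratio $\kappa_1/\kappa_0=G_1/G_0$ is random, so the stabilized FG test is not robust. The unstabilized test is.

\subsection{Kaplan-Meier weights}\label{sec32}
Call a test \emph{robust under} a hypothesis, for given $(G_0,G_1)$, if it is valid at every admissible process satisfying that hypothesis.

\begin{corollary}\label{km}
Let $\widehat G$ be the pooled or arm-specific KM estimate, and let $\widehat\kappa$ be $1$ or $\widehat G$. With or without covariate adjustment, the conditions in Table \ref{tab} are necessary and sufficient for robustness.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
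\toprule
KM estimate & Method & Robust under $H_0^{\lambda_1\lambda_2}$ & Robust under $H_0^W$\\
\midrule
Pooled & FG & $G_0=G_1$ & $G_0=G_1$ and nonrandom\\
Pooled & DB, modified FG & $G_0=G_1$ & $G_0=G_1$\\
By arm & All three & $G_1/G_0$ nonrandom & $G_0$ and $G_1$ nonrandom\\
\bottomrule
\end{tabular}
\caption{The censoring mechanisms for which the Wald tests are robust.}\label{tab}
\end{table}

Sufficiency of a nonrandom $G_1/G_0$ under $H_0^{\lambda_1\lambda_2}$ is the counterpart of the results of \citet{KS} and \citet{CS}. The last column shows how much more $H_0^W$ demands. Suppose that withdrawal depends on unmeasured frailty in the same way in both arms. Then DB regression with pooled weights is valid however treatment affects mortality. The FG test is not robust with either choice of weights, and neither is DB regression with arm-specific weights.

\subsection{One-sided and marginal hypotheses}\label{sec33}
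A confirmatory trial must also avoid declaring a harmful treatment beneficial.

\begin{theorem}\label{sign}
Suppose that the conditions listed for the method in Theorem \ref{main} hold and that $r=r_0=r_1$ is nonincreasing in $t$, as it is for a correct censoring model. If $F_{11}\ge F_{10}$, then $\beta^\star\ge0$. The inequality is strict if $P\{F_{11}(t)>F_{10}(t)\}>0$ for some $t$, which for DB regression must be a grid point. The same holds with the inequalities reversed.
\end{theorem}

The one-sided test for benefit therefore has limiting size at most $\omega$ throughout $\{F_{11}\ge F_{10}\}$, however badly $V$ is modeled.

Theorem \ref{sign} also settles the sign of $\beta^\star$ when treatment acts only on the competing event. Take no $W$, a correct censoring model, and a common intensity $\lambda_{01}$ for the event of interest. Writing $\Lambda_{0k}$ for the cumulative intensities,
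\[
f_{1x}(t)=\lambda_{01}(t)\exp\{-\Lambda_{01}(t)-\Lambda_{02}(t\mid x)\}.
\]
Hence $\beta^\star>0$ if $\Lambda_{02}(\cdot\mid1)\le\Lambda_{02}(\cdot\mid0)$ and the two differ, and $\beta^\star<0$ under the opposite ordering.

\citet{BCL} assert that $\beta^\star\neq0$ whenever only the competing intensities differ. This is true under such an ordering, and so for proportional intensities, but not in general. Let $\lambda_{02}(t\mid0)=1$ and $\lambda_{02}(t\mid1)=1+\epsilon(\cos\vartheta+t\sin\vartheta)$ for small $\epsilon>0$. Then $\beta^\star$ is negative at $\vartheta=0$ and positive at $\vartheta=\pi$, so by continuity it vanishes in between.

In the presence of $W$, the marginal hypothesis $H_0$ permits benefit for some patients and harm for others.

\begin{proposition}\label{marg}
In the setting of Theorem \ref{main}, let $\kappa_0$ and $\kappa_1$ be nonrandom. The test is valid at all admissible processes with the given $(S_0,S_1)$ that satisfy $H_0$ if and only if
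(i) the conditions of Theorem \ref{main} hold,
(ii) $r$ is nonrandom, and
(iii) either $V$ is absent, or the method is DB with $c$ constant.
\end{proposition}

A constant $c$ means the logit link, up to a linear change of scale. The protective role of canonical links is familiar for uncensored data \citep{WMW}.

\subsection{Model-based variance estimates}\label{sec34}
\citet{BCL} state that robustness is lost without a robust variance, whereas \citet{Ge} recommends the ordinary information-based variance for the stabilized FG estimator. The next theorem gives the direction and the largest possible size of the error.

\begin{theorem}\label{var}
Let $W$ be absent and let $H_0$ hold. Use the FG method with KM weights that are arm-specific, or pooled if $G_0=G_1$. Put $g=\min_xG_x(\tau)$ and suppose $g<1$. Let $\varrho$ be the limiting ratio of $\sigma^2/n$ to the inverse of the observed information from (\ref{FGeq}). Then
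\[
1<\varrho\le1/g\quad\text{if }\widehat\kappa=1,\qquad\qquad g\le\varrho<1\quad\text{if }\widehat\kappa=\widehat G .
\]
For arm-specific weights and each $g$, none of the four bounds can be improved.
\end{theorem}

With stabilized weights the model-based test is thus always conservative. With unstabilized weights it is always anticonservative, and its limiting size can approach $2\Phi(-z_{1-\omega/2}\sqrt g)$. This is about $0.10$ for $\omega=0.05$ and $g=0.7$.

\section{Limits on the robustness of arbitrary tests}\label{sec4}
The restrictions in Table \ref{tab} might be thought to reflect defects of regression methods. We now show that the last row is optimal, and that some restriction remains necessary when $W$ is fully measured. A test here is any sequence of possibly randomized tests.

\begin{theorem}\label{opt}
\begin{enumerate}
\item Consider a test that uses only treatment, $\widetilde T$ and the observed event type. Suppose that its power tends to $1$ at every admissible process without $W$ for which $f_{11}\le f_{10}$ and $F_{11}(\tau)<F_{10}(\tau)$. Fix any distribution of $W$ and any $(G_0,G_1)$ satisfying A2.

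If $G_1/G_0$ is random, the rejection rate tends to $1$ at some admissible process satisfying $H_0^{\lambda_1\lambda_2}$. If $G_0$ or $G_1$ is random, it tends to $1$ at some admissible process satisfying $H_0^W$.
\item Let $W$ be uniform on $(0,1)$ and observed. Suppose that a test has upper limiting rejection rate at most $\omega<1$ at each admissible process satisfying $H_0^{\lambda_1\lambda_2}$, for every censoring mechanism.

Then for each $\omega'>\omega$ there is a fixed admissible process, with $F_{11}(t)<F_{10}(t)$ for all $t\in(0,\tau]$ and all $W$, at which the upper limiting power is at most $\omega'$.
\end{enumerate}
\end{theorem}

By Theorem \ref{sign}, the unadjusted FG and DB tests with arm-specific KM weights meet the power requirement in part 1. No other test meeting it is robust for even one additional censoring mechanism. Part 1 uses the nonidentifiability argument of \citet{Ts}.

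Part 2 assumes only pointwise control of the type I error. Its proof combines a mixture argument in the tradition of \citet{RR} and \citet{SP} with Baire's theorem. See \citet{Bo} and \citet{Su} for related pointwise impossibility results on conditional independence.

\section{Discussion}\label{sec5}
The censoring model need not be correct for CIF regression to give a valid test, and Theorem \ref{main} identifies exactly which of its features matter. Three recommendations follow.
\begin{enumerate}
\item If withdrawal is thought to depend on treatment but not on prognosis, arm-specific KM weights are appropriate for all three methods.
\item If withdrawal is thought to depend on prognosis but not on treatment, as is plausible in some blinded trials, pooled weights should be combined with DB regression or the modified FG method. Part 1 of Theorem \ref{opt} shows that, when prognosis is unmeasured, no consistent test covers both this case and the previous one.
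\item If the censoring model includes covariates, the stabilizing factor should not contain a treatment by covariate interaction on the log scale. Taking it to depend on arm and time alone suffices.
\end{enumerate}

Our results are asymptotic and concern simple randomization, baseline covariates and the boundedness conditions A1 and A2. They do not cover covariate-adaptive designs or censoring driven by time-varying markers. When B1 fails only slightly, the inflation at a given sample size may be small, and its magnitude would need to be assessed for the trial at hand.

\appendix
\section{Large sample results}\label{appA}
\subsection{Existence of the limiting values}
The functions $r_x$, $q_x$, $\kappa_x$ and $y_x$ are Lipschitz in $t$, bounded, and bounded away from zero. For the FG method this uses $y_x\ge r_xS_x$.

The negative Hessian of $\ell_{FG}$ is a positive mixture of covariance matrices of $L$ under laws equivalent to its true law, and so is positive definite. For $d\ne0$, the ratio $\ell_{FG}(sd)/s$ tends as $s\to\infty$ to a positive mixture of terms $\E^{(t)}(d'L)-\operatorname{ess\,sup}d'L<0$. Here $\E^{(t)}$ refers to another equivalent law. Hence a unique maximizer exists.

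For $\ell_{DB}$, the $\mu_x(s_j)$ are bounded away from $0$ and $1$. The assumptions on $h$ then make the Hessian negative definite and force $\ell_{DB}\to-\infty$ in every direction. The same arguments apply to both functions with $\beta$ fixed.

\subsection{Asymptotic normality}
Write $O$ for an observation and $\mathbb P_n$ for the empirical measure. Let $a(O,t,z,z')$ be a finite sum of products of three factors:
\begin{itemize}
\item one of $1$, $\one(\widetilde T\ge t)$ and $\one(\widetilde T<t)$;
\item a bounded function of $O$;
\item a smooth function of $(z,z')$ and of bounded baseline variables.
\end{itemize}
We claim that if $\widehat\zeta$ is asymptotically linear, then so is $t\mapsto\mathbb P_na\{O,t,\widehat\zeta(t),\widehat\zeta(\widetilde T)\}$.

Expand about $\zeta^\star$, with remainder $O_p(n^{-1})$. The leading term and the derivatives range over bounded Donsker classes as $t$ varies, since they are built from interval indicators and Lipschitz families. By tightness, with probability close to one $\sqrt n(\widehat\zeta-\zeta^\star)$ is uniformly close to one of finitely many fixed functions. The uniform law of large numbers therefore allows $\mathbb P_n$ to be replaced by $P$ in the linear term. What remains is a bounded linear functional of $\widehat\zeta-\zeta^\star$, which proves the claim.

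The claim shows that Nelson-Aalen estimates within strata are asymptotically linear. They differ from $-\log$ KM by $O_p(n^{-1})$, so A3 holds for KM weights. For a Cox model whose limiting partial likelihood has a nondegenerate maximum, the coefficient estimate is asymptotically linear \citep{LW}, and the claim extends this to the Breslow estimate.

Now apply the claim to the two risk set sums in (\ref{FGeq}) at the maximizer, append these to $\widehat\zeta$, and apply it again to the score. For DB regression one application suffices. Thus the score at the maximizer is asymptotically linear with mean zero. Its derivative converges uniformly on compact sets to the negative definite limiting Hessian. Existence and uniqueness of the root, and its asymptotic normality, follow by Taylor expansion.

It remains to show $\sigma^2>0$. Let $\bar L(t)$ be the limit of the ratio in (\ref{FGeq}), and let $\Gamma$ be the limiting cumulative baseline hazard. The FG score has influence function
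\[
\int_0^\tau\kappa_X(L-\bar L)\{w\,dN_1-wY^\dagger e^{\theta'L}d\Gamma\}
\]
plus a linear functional of $\iota$, where $w$ is the limiting weight. For the modified method, $wY^\dagger$ is replaced as in (\ref{FGeq}). Changing an observed event at time $t$ from type 2 to type 1 leaves $\iota$ unaltered and adds
\[
\frac1{G_X^\star(t)}\Bigl[\kappa_X(t)\{L-\bar L(t)\}+\int_t^\tau\kappa_X(L-\bar L)e^{\theta'L}d\Gamma\Bigr].
\]
Both types have positive density. So if $\sigma^2=0$, letting $t\uparrow\tau$ shows that $d'L$ is constant, where $d\neq0$ is the $\beta$-row of the inverse Hessian. This contradicts A1.

For DB regression, the same change at $t\in(s_{R-1},s_R)$ adds a positive multiple of the gradient of $\eta_{RX}$. Its product with $d$ cannot vanish almost surely, because the $\beta$-component of $d$ is nonzero. This proves Lemma \ref{clt}. \hfill$\square$

\section{Proof of Theorem \ref{main}}
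\subsection{The score at $\beta=0$ and sufficiency}\label{appB1}
Let a tilde denote the maximizer subject to $\beta=0$, and let $\U$ be $\partial\ell/\partial\beta$ at that point. The profile of $\ell$ in $\beta$ is strictly concave and has derivative $\U$ at zero. Hence $\beta^\star$ and $\U$ have the same sign, and one vanishes exactly when the other does.

For DB regression, put $\widetilde\eta_j=\widetilde\alpha_j+\widetilde\gamma'V$ and $\bar\mu=\pi_0\mu_0+\pi_1\mu_1$. The equation for $\alpha_j$ is $\E[c(\widetilde\eta_j)\{\bar\mu(s_j)-h(\widetilde\eta_j)\}]=0$. Subtracting $\pi_1$ times these equations from the score for $\beta$ gives
\begin{equation}\label{UDB}
\U=\int_0^\tau\E\{\phi\,(r_1f_{11}-r_0f_{10})\}\,dt,\qquad\phi(t)=\pi_0\pi_1\sum_{j:\,s_j\ge t}c(\widetilde\eta_j).
\end{equation}

For the FG methods, evaluate $A_x$ at $\widetilde\gamma$ and put $\dot\Gamma=(D_0+D_1)/(A_0+A_1)$. Then
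\begin{equation}\label{UFG1}
\U=\int_0^\tau(D_1-A_1\dot\Gamma)\,dt=\int_0^\tau\frac{A_0D_1-A_1D_0}{A_0+A_1}\,dt .
\end{equation}
Under B2, $\bar\pi=\pi_1\kappa_1/(\pi_0\kappa_0+\pi_1\kappa_1)$ is nonrandom. Since $\sum_x(D_x-A_x\dot\Gamma)=0$, the first integrand in (\ref{UFG1}) equals
\[
(1-\bar\pi)(D_1-A_1\dot\Gamma)-\bar\pi(D_0-A_0\dot\Gamma).
\]
Put $k=(1-\bar\pi)\pi_1\kappa_1=\bar\pi\pi_0\kappa_0$. This function is nonincreasing, because $1/k=1/(\pi_0\kappa_0)+1/(\pi_1\kappa_1)$. Substituting $y_x=q_x-\mu_x$ and using Fubini's theorem gives
\begin{equation}\label{UFG2}
\U=\int_0^\tau\E\{\phi\,(r_1f_{11}-r_0f_{10})\}\,dt-\int_0^\tau\E\{k(q_1-q_0)e^{\widetilde\gamma'V}\}\,d\Gamma,
\end{equation}
where now $\phi(t)=k(t)+e^{\widetilde\gamma'V}\int_t^\tau k\,d\Gamma$. The last integral in (\ref{UFG2}) vanishes under B3, and it always vanishes for the modified method.

Under the stated conditions, all three methods therefore satisfy
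\begin{equation}\label{key}
\U=\int_0^\tau\E\{r\phi\,(f_{11}-f_{10})\}\,dt,
\end{equation}
with $\phi$ positive and nonincreasing. This is zero under $H_0^W$, which proves sufficiency.

\subsection{Necessity for DB regression}
Suppose $\U=0$ on $\mathcal N$. Put $\bar r=\pi_0r_0+\pi_1r_1$ and $b=(r_1-r_0)/\bar r$. Fix $I=(s_{j-1},s_j]$ and define the random variable $\bar b=\int_I\bar rb\,dt/\int_I\bar r\,dt$.

Replace some $f\in\mathcal N$ by $f+s(b-\bar b)\one_I$ for small $s\ne0$. Every $\bar\mu(s_l)$ is unchanged. The constrained fit depends only on these values, so $\phi$ is also unchanged. As $\phi$ is constant on $I$, (\ref{UDB}) changes by
\[
s\,\E\Bigl\{\phi(s_j)\int_I\bar r\,(b-\bar b)^2\,dt\Bigr\}.
\]
This must be zero. So $b$ is almost surely constant on each grid interval. It is continuous with $b(0)=0$, hence $b=0$, which is B1.

\subsection{Necessity for the FG methods}\label{appB3}
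Suppose $\U=0$ on $\mathcal N$. We expand $\U$ to second order when type 1 events are rare. Define
\begin{gather*}
m=\sum_x\pi_x\kappa_xr_x,\qquad \bar q=\sum_x\pi_x\kappa_xq_x,\qquad Q_x(t,\gamma)=\pi_x\E(\kappa_xq_xe^{\gamma'V}),\\
\bar V_\gamma(t)=\E(\bar qVe^{\gamma'V})/(Q_0+Q_1).
\end{gather*}
Let $\mathcal L_\gamma$ be the linear space of bounded measurable functions $\nu(t,W)$ with $\int_0^\tau\E\{m\nu(V-\bar V_\gamma)\}dt=0$. The function $\nu_\gamma=\bar qe^{\gamma'V}/m$ satisfies this constraint separately at each $t$. The elements of $\mathcal L_\gamma$ that are positive and bounded away from zero thus form a nonempty, relatively open subset $\mathcal L_\gamma^+$.

For $\nu\in\mathcal L_\gamma^+$ and small $\epsilon>0$, the density $f=\epsilon\nu$ lies in $\mathcal N$. As $\epsilon\to0$ we have $A_x\to Q_x$. The function $\ell_{FG}(0,\cdot)/\epsilon$ converges pointwise to a strictly concave function whose gradient vanishes at $\gamma$. By concavity, $\widetilde\gamma\to\gamma$.

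We use the following projection fact twice. Let $\psi(t,W)$ be bounded and continuous in $t\in[0,t_0]$. Suppose that $\int_0^{t_0}\E(m\nu\psi)\,dt=0$ for all $\nu\in\mathcal L_\gamma$ vanishing after $t_0$. Then, for a constant vector $d$,
\begin{equation}\label{proj}
\psi=d'(V-\bar V_\gamma)\quad\text{on }[0,t_0],
\end{equation}
where the right side is zero if $V$ is absent. To see this, take $\nu$ to be the residual from the least squares projection of $\psi$ on $V-\bar V_\gamma$ in $L^2(m\,dt\,dP)$ over $[0,t_0]$. The hypothesis says that this residual has norm zero, and continuity gives (\ref{proj}) at every $t$.

\paragraph{First order.} By (\ref{UFG1}),
\[
\U/\epsilon\to\int_0^\tau\E(m\nu\psi)\,dt,\qquad\psi=\frac{\pi_1\kappa_1r_1}{m}-\frac{Q_1}{Q_0+Q_1}.
\]
This linear functional vanishes on $\mathcal L_\gamma^+$, and hence on $\mathcal L_\gamma$. So (\ref{proj}) holds with $t_0=\tau$. At $t=0$ both terms of $\psi$ equal $\pi_1$, and since $V$ has nonsingular covariance, $d=0$. Thus $\psi=0$ for every $\gamma$. There is therefore a nonrandom $\rho(t)>0$ with
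\begin{equation}\label{first}
\pi_1\kappa_1r_1=\rho\,\pi_0\kappa_0r_0,\qquad Q_1(t,\gamma)=\rho(t)Q_0(t,\gamma)\quad\text{for all }\gamma .
\end{equation}

\paragraph{Second order.} By (\ref{first}), $D_1=\rho D_0$, and $A_0D_1-A_1D_0=D_0(\rho A_0-A_1)$. Moreover
\[
(\rho A_0-A_1)(t,\gamma)=\int_0^t\E\{K_\gamma(u,t)f(u)\}\,du,
\]
where
\[
K_\gamma(u,t)=\pi_1e^{\gamma'V}\kappa_1(t)\Bigl\{r_1(u)-\frac{r_1(t)}{r_0(t)}r_0(u)\Bigr\}.
\]
It follows from (\ref{UFG1}) that $\U/\epsilon^2\to B(\nu,\nu)$, where
\[
B(\nu,\nu^*)=\int_0^\tau\frac{\pi_0\E\{\kappa_0(t)r_0(t)\nu^*(t)\}}{Q_0(t,\gamma)+Q_1(t,\gamma)}\int_0^t\E\{K_\gamma(u,t)\nu(u)\}\,du\,dt .
\]
This quadratic form vanishes on $\mathcal L_\gamma^+$, and hence on $\mathcal L_\gamma$. Therefore $B(\nu,\nu^*)+B(\nu^*,\nu)=0$ on $\mathcal L_\gamma$.

Let $\nu\in\mathcal L_\gamma$ vanish after $t_0>0$, and let $\nu^*=\nu_\gamma\one_I$ for an interval $I\subset(t_0,\tau]$. The supports force $B(\nu^*,\nu)=0$, so $B(\nu,\nu^*)=0$. As $I$ is arbitrary and $\nu_\gamma>0$, we obtain $\int_0^{t_0}\E\{K_\gamma(u,t)\nu(u)\}du=0$ for each $t>t_0$.

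Apply (\ref{proj}) to $K_\gamma(\cdot,t)/m$ and set $u=0$. With $\Xi=\pi_1\kappa_1(t)\{1-r_1(t)/r_0(t)\}$, this gives
\[
e^{\gamma'V}\,\Xi=d_\gamma'\Bigl\{V-\frac{\E(Ve^{\gamma'V})}{\E(e^{\gamma'V})}\Bigr\}.
\]
So $\Xi$ is a function of $V$. Multiplying by $e^{\gamma'V}$ and taking expectations gives $\E(e^{2\gamma'V}\Xi)=0$ for all $\gamma$. By uniqueness of Laplace transforms, $\Xi=0$. Since $t_0$ was arbitrary, B1 holds.

The first identity in (\ref{first}) now gives B2. The second becomes $\E\{\kappa_0(q_1-q_0)e^{\gamma'V}\}=0$ for all $\gamma$, which is B3 by the same uniqueness theorem.

\subsection{The set of processes at which the test fails}
By the implicit function theorem, $\beta^\star$ is continuous in $f$, so $\{\beta^\star\neq0\}$ is open. If a required condition fails, this set contains some $f^*$.

Take any $f\in\mathcal N$. Along the segment $(1-s)f+sf^*$, the gradient of $\ell$ is real analytic jointly in $s$ and the parameters, because $V$ is bounded and all denominators are bounded away from zero. The analytic implicit function theorem makes $\beta^\star$ analytic in $s\in[0,1]$. It is nonzero at $s=1$, so its zeros are isolated. Hence $f$ is a limit of points with $\beta^\star\ne0$. \hfill$\square$

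\section{Proof of Corollary \ref{km}}\label{appC}
Condition B2 holds throughout. The arm-specific and pooled KM limits have hazards
\begin{equation}\label{kmlim}
\lambda_x^\star=\frac{\E(\lambda_{cx}S_xG_x)}{\E(S_xG_x)},\qquad\lambda^\star=\frac{\sum_x\pi_x\E(\lambda_{cx}S_xG_x)}{\sum_x\pi_x\E(S_xG_x)} .
\end{equation}

\paragraph{A construction.} Suppose $G_1$ is random. Put $\widetilde r=G_1/\E G_1$ and $v=\operatorname{Var}\widetilde r$, so that $v(0)=0$ and $v\not\equiv0$. For small $\delta\ne0$, take
\[
S_0(t)=e^{-t},\qquad S_1(t)=e^{-t}[1+\delta\{1-\widetilde r(t)\}].
\]
With $f_{10}=f_{11}$ equal to a small constant $\epsilon$, this is an admissible process satisfying $H_0^W$.

Let $\bar\lambda$ be the hazard of $\E G_1$. Then $d\widetilde r/dt=\widetilde r(\bar\lambda-\lambda_{c1})$ and $\E\widetilde r=1$, so (\ref{kmlim}) gives
\[
\lambda_1^\star-\bar\lambda=\frac{\delta\dot v}{2(1-\delta v)}.
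\]
Integrating, the arm-specific limits satisfy
\begin{equation}\label{constr}
G_0^\star=\E G_0,\qquad G_1^\star=(1-\delta v)^{1/2}\,\E G_1,\qquad\E r_0=1,\qquad\E r_1=(1-\delta v)^{-1/2}.
\end{equation}
If $G_0$ is random, the arms can be interchanged.

\paragraph{Arm-specific weights.} B1 requires $G_1/G_0$ to be nonrandom. Conversely, if it is nonrandom and $S_0=S_1$, then (\ref{kmlim}) gives $\lambda_1^\star-\lambda_0^\star=\lambda_{c1}-\lambda_{c0}$. Thus B1 holds, and B3 follows from (\ref{muq}).

If both $G_x$ are nonrandom, then $r_x=1$ for all $(S_0,S_1)$. If either is random, (\ref{constr}) violates B1.

\paragraph{Pooled weights.} Here B1 is equivalent to $G_0=G_1$, and it implies B3 when $S_0=S_1$. If the common $G$ is nonrandom, then $r_x=1$.

It remains to show that B3 can fail for the FG method when the common $G$ is random. By (\ref{muq}),
\[
\E\dot q_x=\E\{S_xr(\lambda^\star-\lambda_{cx})\}=\E(S_xr)(\lambda^\star-\lambda_x^\star),
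\]
and (\ref{kmlim}) gives $\sum_x\pi_x\E\dot q_x=0$. Condition B3 implies $\E q_0=\E q_1$. Together these force $\lambda_0^\star=\lambda_1^\star=\lambda^\star$ almost everywhere, which is false for the construction by (\ref{constr}). \hfill$\square$

\section{Proofs of Theorem \ref{sign} and Proposition \ref{marg}}
\subsection{Proof of Theorem \ref{sign}}
We integrate by parts, as is done for weighted log-rank tests by \citet{Gi}. With $\Delta=F_{11}-F_{10}$, (\ref{key}) becomes
\[
\U=\E\Bigl\{r(\tau)\phi(\tau)\Delta(\tau)+\int_{[0,\tau)}\Delta\,d(-r\phi)\Bigr\}.
\]
Since $r\phi$ is positive and nonincreasing, $\Delta\ge0$ implies $\U\ge0$.

For the FG methods, the measure $d(-r\phi)$ dominates a positive multiple of Lebesgue measure. For DB regression, it has an atom at each $s_j$ with $0<j<R$. As $\Delta$ is continuous, the strict inequalities follow. The case $\Delta\le0$ is symmetric. \hfill$\square$

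\subsection{Proof of Proposition \ref{marg}}
Under (i)--(iii), $r\phi$ is nonrandom, and (\ref{key}) vanishes under $H_0$.

Conversely, suppose the test is valid under $H_0$. Then (i) holds by Theorem \ref{main}. Take $f\in\mathcal N$ with its function $\phi$, and replace $f_{11}$ by $f+s\{r\phi-\E(r\phi)\}$. This preserves $H_0$. Dividing (\ref{key}) by $s$ and letting $s\to0$ gives $\int_0^\tau\operatorname{Var}(r\phi)\,dt=0$. So $r\phi$ is nonrandom for every $f\in\mathcal N$.

For the FG methods, take $f=\epsilon\nu_\gamma$ as in Appendix \ref{appB3}. As $\epsilon\to0$, $\phi\to k$, which is nonrandom, so $r$ is nonrandom. Then $e^{\widetilde\gamma'V}$ must be nonrandom. If $V$ is present, this fails for $\gamma\neq0$ and small $\epsilon$.

For DB regression, take $\alpha_1<\dots<\alpha_R$ sufficiently negative. Choose $rf$ constant on each grid interval so that $\mu_x(s_j)=h(\alpha_j+\gamma'V)$. The constrained fit is then exact. Taking $\gamma=0$ shows that $r$ is nonrandom, and hence $c(\alpha_R+\gamma'V)$ is nonrandom for every such choice. Suppose $V$ is present and the analytic function $c$ is not constant. Choosing $c'(\alpha_R)\ne0$ and a small $\gamma\neq0$ gives a contradiction. \hfill$\square$

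\section{Proof of Theorem \ref{var}}
Let $F=F_{10}=F_{11}$, $d\Gamma=dF/(1-F)$ and $M(t)=N_1(t)-\int_0^tY^\dagger d\Gamma$. This is a martingale in the filtration generated by $X$ and $N_1$. With $\bar\pi$ as in Appendix \ref{appB1}, put
\[
H_x=\kappa_x(x-\bar\pi),\qquad\xi(u)=\int_u^\tau H_X\,dM .
\]
Then $\E\{\xi(u)^2\mid X\}=\int_u^\tau H_X^2\,dF$, and the limiting information per individual is $\mathcal I=\E\int_0^\tau H_X^2\kappa_X^{-1}dF$.

Let $J$ be the KM stratum, and let $M_c$ be the martingale of the observed censoring process. The identity $w(t)=1-\int_0^tdM_c/G_X$ of \citet{RRo} gives
\[
\int_0^\tau H_Xw\,dM=\xi(0)-\int_0^\tau\xi\,\frac{dM_c}{G_X}.
\]
Estimation of $\kappa$ and $\bar\pi$ contributes nothing to first order, because $\E(w\,dM\mid X)=0$. Let $\widehat\Lambda_j$ be the Nelson-Aalen estimate of the cumulative censoring hazard $\Lambda_j$ in stratum $j$. Estimation of $G$ contributes
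\[
\sum_j\int_0^\tau\E\{\one(J=j,T\ge u)\xi(u)\}\,d(\widehat\Lambda_j-\Lambda_j)(u).
\]
This has influence function $\int_0^\tau\bar\xi\,dM_c/G_X$, where $\bar\xi(u)=\E\{\xi(u)\mid T\ge u,J\}$; compare \citet[Theorem 1]{Ov}.

The process $M_c$ remains a martingale given $(X,T,Z(T))$. The score therefore has asymptotic variance
\begin{equation}\label{Omega}
\Omega=\E\int_0^\tau H_X^2\,dF+\E\int_0^\tau\one(T\ge u)\{\xi(u)-\bar\xi(u)\}^2\,d\{1/G_X(u)\},
\end{equation}
and $\varrho=\Omega/\mathcal I$.

The second term in (\ref{Omega}) is positive, since $g<1$ and $\xi(u)$ is nondegenerate given $T\ge u$ and $X$. Removing the centering cannot decrease this term, because $G_X$ is constant within strata. Removing the indicator as well strictly increases it, because individuals with a type 2 event before $u$ have $\xi(u)=-\int_u^\tau H_X\,d\Gamma\neq0$. By Fubini's theorem,
\[
\E\int_0^\tau H_X^2\,dF<\Omega<\E\int_0^\tau H_X^2G_X^{-1}\,dF .
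\]
Comparison with $\mathcal I$ for $\kappa=1$ and for $\kappa=G$ gives the four bounds.

For sharpness, take $J=X$ and the same process in both arms. Let $G_0=G_1$ fall from $1$ to $g$ on $[\epsilon,2\epsilon]$ and be constant elsewhere. Let $\epsilon\to0$ with
\[
F(\tau)=p,\qquad F(2\epsilon)\to0,\qquad P(\epsilon<T\le2\epsilon)\to0,\qquad P(T>\epsilon)\to s>p .
\]
Write $\bar\kappa\in\{1,g\}$ for the value of $\kappa$ after time $2\epsilon$. Then (\ref{Omega}) gives
\[
\varrho=\bar\kappa\bigl[1+(g^{-1}-1)(s/p)\operatorname{Var}\{M(\tau)\mid T>\epsilon\}\bigr]+o(1).
\]
If $s=1$, the variance tends to $p$, so $\varrho\to\bar\kappa/g$.

If instead $s\downarrow p$, nearly everyone with $T>\epsilon$ has a type 1 event by time $\tau$, and then $M(\tau)=1-\Gamma(T)$. As $0\le\Gamma\le-\log(1-p)$, the limiting variance is $O(p^2)$. Letting $p\to0$ gives $\varrho\to\bar\kappa$. These are the four endpoints. \hfill$\square$

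\section{Proof of Theorem \ref{opt}}
\subsection{Unmeasured covariates}
Given an admissible process, let $G_x^\star$ be the arm-specific KM limit, and put
\[
f_{kx}^\#=\E(r_xf_{kx}),\qquad S_x^\#=\E(r_xS_x).
\]
By (\ref{kmlim}), $\E(\dot r_xS_x)=0$, so $-\dot S_x^\#=f_{1x}^\#+f_{2x}^\#$. Hence $(f_{kx}^\#,G_x^\star)$ defines an admissible process without $W$.

Its observed event densities are $G_x^\star f_{kx}^\#=\E(G_xf_{kx})$, and its at-risk probabilities are $G_x^\star S_x^\#=\E(G_xS_x)$. The data used by the test thus have the same distribution under the two processes. It suffices to find a null process with $f_{11}^\#\le f_{10}^\#$, strictly on some interval.

If $G_1/G_0$ is random, take $S_0=S_1=e^{-t}$. Then $r_x=G_x/\E G_x$ and $r_1\not\equiv r_0$. For small positive $\epsilon$ and $\delta$, put $f_{10}=f_{11}=\epsilon\{1-\delta(r_1-r_0)\}$. This process satisfies $H_0^{\lambda_1\lambda_2}$, and
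\[
f_{11}^\#-f_{10}^\#=-\epsilon\delta\,\E(r_1-r_0)^2 .
\]

If $G_1$ is random, use the construction in Appendix \ref{appC} with $\delta<0$. By (\ref{constr}),
\[
f_{11}^\#-f_{10}^\#=\epsilon\{(1-\delta v)^{-1/2}-1\},
\]
which is nonpositive and not identically zero. If $G_0$ is random, interchange the arms and take $\delta>0$. This proves part 1.

\subsection{Measured covariates}
Let $\Theta$ be the set of measurable pairs $(a,b):(0,1)\to[1/4,3/4]\times[0,1/2]$. It is complete in the $L^1$ metric. To each pair associate the admissible process
\[
S_0=S_1=e^{-t},\qquad f_{10}=f_{11}=a(W)e^{-t},\qquad G_0=1,\qquad G_1=1-b(W)t/\tau ,
\]
which satisfies $H_0^{\lambda_1\lambda_2}$.

The law of an observation is continuous in total variation on $\Theta$. So the rejection rate $\Psi_n(a,b)$ at sample size $n$ is continuous. By hypothesis, the closed sets $\Theta_N=\{\sup_{n\ge N}\Psi_n\le\omega'\}$ cover $\Theta$. By Baire's theorem, some $\Theta_N$ contains a ball of $\Theta$.

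Move the center of this ball slightly towards the constant pair $(1/2,1/4)$. We obtain $(a,b)$ and $\delta\in(0,1/4]$ such that
\[
(a+\delta\chi,\;b+\delta\chi)\in\Theta_N\quad\text{for every measurable }\chi:(0,1)\to\{-1,1\}.
\]

Given $(X,W)$, average the two observed data laws corresponding to $\chi(W)=\pm1$. The only terms that are not linear in $\chi$ are the event densities in arm 1. For type 1 events the average is
\[
e^{-t}\{a(1-bt/\tau)-\delta^2t/\tau\},
\]
and for type 2 events the term in $\delta^2$ has the opposite sign. The average is therefore the observed law of the process $P^*$ with $S_0=S_1=e^{-t}$, $G_0=1$, $G_1=1-bt/\tau$ and
\[
f_{10}=ae^{-t},\qquad f_{11}=\Bigl(a-\frac{\delta^2t}{\tau-bt}\Bigr)e^{-t}.
\]
Since $\delta^2t/(\tau-bt)\le1/8$, this process is admissible. It has $F_{11}(t)<F_{10}(t)$ for all $t\in(0,\tau]$ and all $W$.

Fix $n\ge N$. Divide $(0,1)$ into $l$ equal cells and let $\chi$ take independent fair signs on them. The rejection rate averaged over $\chi$ is at most $\omega'$. Whenever $W_1,\dots,W_n$ fall in distinct cells, the averaged conditional law of the sample coincides with its conditional law under $P^*$. This event has probability at least $1-n^2/l$. The rejection rate under $P^*$ is therefore at most $\omega'+n^2/l$. Letting $l\to\infty$ shows that it is at most $\omega'$ for every $n\ge N$, which proves part 2. \hfill$\square$

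\end{document}
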